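\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheoremstyle{theoremstyle}{10pt}{5pt}{\itshape}{}{\bfseries}{:}{.5em}{}
\theoremstyle{theoremstyle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MGL}{\mathsf{MGL}}
\newcommand{\MU}{\mathsf{MU}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\WW}{\mathsf{W}}
\newcommand{\XX}{\mathsf{X}}
\newcommand{\YY}{\mathsf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\Fl}{\mathbf{Fl}}
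\newcommand{\caO}{\mathcal{O}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\Thom}{\mathsf{Th}}
\newcommand{\thclass}{\mathsf{th}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Tor}{\mathsf{Tor}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{{\bf Motivic Landweber exactness by splitting an idempotent}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the motivic Landweber exact functor theorem of Naumann, Spitzweck and {\O}stv{\ae}r,
including its multiplicative part.
The representing Tate spectrum is constructed directly over the given base scheme,
as a summand of the cone of a matrix with entries in the Lazard ring.
The idempotent comes from the total Landweber-Novikov operation.
The proof needs no representability theorem, no countability of motivic homotopy groups,
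no stacks and no computation of $\MGL_{**}\MGL$.
\end{abstract}

\tableofcontents

\section{Introduction}
Landweber exact spectra are traditionally obtained in an indirect way.
One checks that a tensor product is a homology theory and then asks a representability theorem for a spectrum.
In motivic homotopy theory both steps require substantial preparation.
In this paper we write the spectrum down first and read off its homology theory afterwards.

Let $S$ be a noetherian scheme of finite Krull dimension,
$\SH(S)$ its motivic stable homotopy category and $\MGL$ Voevodsky's algebraic cobordism spectrum \cite{voevodsky}.
A Tate object is a member of the localizing subcategory generated by the spheres $\mathsf{S}^{p,q}$.
We identify $\MU_*$ with the Lazard ring $\LL$ and use the Adams grading,
in which degree $k$ stands for the motivic bidegree $(2k,k)$.
The following is the main result of \cite{NSO}, where it appears as Theorem 8.7 for regular $S$;
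regularity was removed in \cite{NSO2}.
We prove it as Theorem \ref{main}.

\begin{theorem*}
For every Adams graded Landweber exact $\MU_*$-module $M$ there is a Tate object $\EE$ of $\SH(S)$ such that
\[
\EE_{**}(-)\cong\MGL_{**}(-)\otimes_{\MU_*}M
\]
as homology theories on $\SH(S)$.
When $M$ is a commutative graded $\MU_*$-algebra,
the products on the right hand side are induced by a quasi-multiplication on $\EE$,
that is, by a commutative monoid structure up to phantom maps.
\end{theorem*}

The proof in \cite{NSO} has three stages.
First the homology of Grassmannians and the Hopf algebroid $\MGL_{**}\MGL$ are computed,
and a cartesian square of algebraic stacks shows that the functor above is exact.
Next duality and the Tate projection reduce representability to finite Tate objects.
Finally Adams' form of Brown representability is applied over $\Z$, and the result is carried to $S$ by base change.
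The last stage rests on the theorem that the category of finite motivic spectra over $\Z$ is countable
\cite{voevodsky}, \cite{NS}.
The more recent treatment of Annala, Hoyois and Iwasa \cite[\S8]{AHI}, which dispenses with $\A^1$-invariance,
has the same three ingredients: the computation of $\MGL\wedge\MGL$, duality, and countability over $\Z$.

Our proof uses none of them.
Write $\LL[b]=\MU_*\MU$.
The classical algebraic theorem of Landweber, which we quote just as \cite{NSO} does, says that
$N=\LL[b]\otimes_{\LL}M$ is a flat $\LL$-module.
As $\LL$ is countable, $N$ is the cokernel of an injective map of free modules.
The matrix of this map defines a map between sums of shifts of $\MGL$,
and its cone $\FF$ represents $\MGL_{**}(-)\otimes_{\LL}N$.
The total Landweber-Novikov operation and the substitution $b_i\mapsto 0$ give maps
\[
\MGL_{**}(-)\otimes_{\LL}M\longrightarrow
\MGL_{**}(-)\otimes_{\LL}N\longrightarrow
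\MGL_{**}(-)\otimes_{\LL}M
\]
whose composite is the identity.
Since it is easy to map out of a cone, the opposite composite lifts to an idempotent of $\FF$.
Its image is $\EE$.
The geometric input is the basic calculus of Thom and Chern classes, recalled in Section \ref{conventions}.
Everything else we need about $\MGL$ is proved in Section \ref{cobordism}.

The individual ingredients have a history.
The algebraic retraction above is the one used by Hovey and Strickland in \cite[Lemma 2.2]{HS05}.
They also showed that $N$ has projective dimension at most one \cite[Propositions 2.12, 2.16]{HS99},
a fact which serves in \cite[\S9]{NSO} to compute maps between Landweber exact spectra.
The passage from $M$ to the flat module $N$ is likewise used in \cite{spitzweck} and \cite[Lemma 8.11]{hoyois}
to study spectra already known to exist.
Section \ref{cobordism} consists of standard arguments, which are credited there.
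What is new, as far as we know, is that these ingredients suffice to construct the spectrum and its multiplication.

\section{Preliminaries on flat modules}
Rings are commutative.
Rings and modules are Adams graded, i.e.~$\Z$-graded without a sign rule.
Recall that flatness and projectivity of a graded module can be tested after forgetting the grading.

Let $\Phi$ be the universal formal group law over $\LL$.
Put $\LL[b]\equiv\LL[b_1,b_2,\ldots]$ with $b_i$ of degree $i$, and $b(x)\equiv x+b_1x^2+b_2x^3+\cdots$.
We consider the ring maps
\[
\LL\xrightarrow{\ \eta\ }\LL[b]\xrightarrow{\ \eps\ }\LL,
\]
where $\eta$ classifies the law $b(\Phi(b^{-1}(x),b^{-1}(y)))$ and $\eps$ is the $\LL$-algebra map with $\eps(b_i)=0$.
They are the right unit and the counit of the Hopf algebroid $(\MU_*,\MU_*\MU)$, and $\eps\eta=\id$.

An $\LL$-module $M$ is Landweber exact if, for every prime $p$ and every $k\geq 0$,
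the element $v_k$ acts injectively on $M/(v_0,\ldots,v_{k-1})M$.
Here $v_k$ may be taken to be the coefficient of $x^{p^k}$ in the $p$-series of $\Phi$.
We write $\LL[b]\otimes_\eta M$ for the tensor product in which $g\eta(a)\otimes m=g\otimes am$ for $a\in\LL$,
and we view it as an $\LL$-module through the inclusion $\LL\subset\LL[b]$.

\begin{theorem}[Landweber]
\label{landweber}
If $M$ is Landweber exact, then $\LL[b]\otimes_\eta M$ is a flat $\LL$-module.
\end{theorem}

This is a standard form of \cite[Theorem 2.6]{landweber}.
That theorem gives exactness of $-\otimes_{\LL}M$ on finitely presented $\MU_*\MU$-comodules,
and hence on all comodules \cite{MR}.
The statement above is the case of the extended comodules $P\otimes_{\LL}\LL[b]$,
cf.~\cite[Lemma 2.2]{HS05} and \cite{miller}.

The next lemma is also classical, cf.~\cite{GJ}.
We include the argument.

\begin{lemma}
\label{resolution}
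A flat module $N$ over a countable ring $A$ has a resolution $0\to P_1\to P_0\to N\to 0$ by graded free modules.
\end{lemma}
\begin{proof}
We first forget the grading and show that $N$ has projective dimension at most one.
If $N$ is countable, then it is countably presented,
and hence the colimit of a sequence of finitely generated free modules $Q_k$ \cite[Chapitre I]{lazard}.
In this case the telescope $0\to\bigoplus Q_k\to\bigoplus Q_k\to N\to 0$ proves the claim.

In general, each element of $N$ lies in a countable submodule $N'$ such that $N'\cap IN=IN'$
for all finitely generated ideals $I$.
Indeed, there are only countably many such ideals,
so one can adjoin the required elements in countably many steps.
The condition says that $\Tor_1^A(A/I,N/N')=0$.
Thus $N/N'$ is flat, and therefore so is $N'$.
Repeating this with $N/N'$ and taking unions at limit ordinals,
we obtain a continuous well-ordered filtration of $N$ whose successive quotients are countable and flat.
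Auslander's lemma \cite[Proposition 3]{auslander} states that a bound on the projective dimensions of the successive quotients
of such a filtration is also a bound for $N$.

Now choose a surjection $P\to N$ from a graded free module.
Its kernel $C$ is projective, hence a summand of a graded free module $Q$.
Then $C\oplus Q^{\oplus\infty}\cong Q^{\oplus\infty}$,
and we take $P_1\equiv C\oplus Q^{\oplus\infty}$ and $P_0\equiv P\oplus Q^{\oplus\infty}$.
\end{proof}

\section{Conventions}
\label{conventions}
A spectrum is an object of the compactly generated tensor triangulated category $\SH(S)$.
The letter $\KK$ always denotes a compact spectrum.
A map $f$ is phantom if $[\KK,f]=0$ for every $\KK$; such maps form a two-sided ideal.

A homology theory is a homological functor $H$ from $\SH(S)$ to abelian groups which preserves sums.
We put
\[
[\XX,\YY]_k\equiv[\Sigma^{2k,k}\XX,\YY],\qquad
H_k(\XX)\equiv H(\Sigma^{-2k,-k}\XX),
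\]
and we suppress suspensions when composing graded maps or applying them to elements of $H_*$.
The main examples are $H=\pi_{p,0}(-\wedge\YY)$ and $H=[\Sigma^{p,0}\KK,-]$.
As $p$ varies, the groups $H_*(\XX)$ make up $\XX_{**}(\YY)$ and $\XX^{**}(\KK)$, respectively.

Let $\Gr_d$ be the Grassmannian of rank $d$ subbundles of $\caO^{2d}$ over $S$,
let $\gamma_d$ be its tautological bundle, and put $\TT_d\equiv\Sigma^{-2d,-d}\Sigma^\infty\Thom(\gamma_d)$.
The standard embedding $\Gr_d\to\Gr_{d+1}$ pulls $\gamma_{d+1}$ back to $\gamma_d\oplus\caO$,
and $\MGL$ is the homotopy colimit of the resulting sequence $\TT_0\to\TT_1\to\cdots$.
It is a commutative ring spectrum, with product $\mu$.
We abbreviate $\MGL^{2k,k}$ to $\MGL^k$.
We use the following basic facts about vector bundles $V$ of rank $r$ on smooth $S$-schemes $X$ of finite type;
see \cite[\S2]{PPR} over fields, and \cite[\S2]{deglise}, \cite[\S16]{BH} in general.
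\begin{itemize}
\item[(a)]
There are Thom classes $\thclass(V)\in\MGL^r(\Thom(V))$, natural and multiplicative in $V$,
such that $\thclass(\caO)$ is the suspension of $1$ and $\thclass(\gamma_d)$ is the canonical map $\TT_d\to\MGL$.
The $\MGL^{**}(X)$-module $\MGL^{**}(\Thom(V))$ is free on $\thclass(V)$.
\item[(b)]
For a line bundle $\caL$, let $\cc_1(\caL)$ be the restriction of $\thclass(\caL)$ to the zero section.
The $\MGL^{**}(X)$-module $\MGL^{**}(\PP(V))$ is free on $1,x,\ldots,x^{r-1}$, where $x=\cc_1(\caO(-1))$.
The resulting Chern classes $\cc_i(V)$, $i>0$, are nilpotent, vanish for trivial bundles, and satisfy the Whitney formula.
\item[(c)]
One has $\cc_1(\caL\otimes\caL')=\Phi(\cc_1(\caL),\cc_1(\caL'))$,
where $\Phi$ is pushed forward along the canonical ring map $\LL\to\MGL_*$.
\end{itemize}
We write $a\in[\MGL,\MGL]_*$ for multiplication by $a\in\LL$.
Since $\thclass(\caO^2)$ is invariant under exchanging the coordinates,
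the twist of $\mathsf{S}^{2,1}\wedge\mathsf{S}^{2,1}$ becomes the identity after smashing with $\MGL$.
Hence no signs occur in smash products of graded maps whose sources have $\MGL$ as a smash factor.

\section{Homology theories and flat modules}
In this section $\XX$ is a positive smash power of $\MGL$ and $A\to[\XX,\XX]_*$ is a map of graded rings.
Thus $H_*(\XX)$ is an $A$-module, and so is $[\XX,\GG]_*$ by precomposition.

\begin{definition}
Let $N$ be an $A$-module.
A realization of $\XX\otimes_A N$ is a spectrum $\FF$ together with an $A$-linear map
$u\colon N\to[\XX,\FF]_*$, $n\mapsto u_n$, such that
\[
H_*(\XX)\otimes_A N\longrightarrow H_*(\FF),\qquad y\otimes n\longmapsto u_n(y),
\]
is an isomorphism for every homology theory $H$.
\end{definition}

If $P$ is a graded free module, let $\XX\otimes P$ be the sum of spectra $\Sigma^{2k,k}\XX$,
one for each basis element of degree $k$.
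It realizes $\XX\otimes_A P$, and
\begin{equation}
\label{free}
[\XX\otimes P,\GG]_*\cong\Hom_A(P,[\XX,\GG]_*)
\end{equation}
naturally in $\GG$.
In particular, $\XX\otimes P$ is a functor of $P$.

\begin{proposition}
\label{flat}
Suppose $A$ is countable and $N$ is a flat $A$-module.
\begin{itemize}
\item[(i)]
There is a realization $\FF$ of $\XX\otimes_A N$ which lies in a distinguished triangle
\begin{equation}
\label{triangle}
\WW_1\longrightarrow\WW_0\xrightarrow{\ q\ }\FF\xrightarrow{\ \partial\ }\Sigma^{1,0}\WW_1,
\end{equation}
where $\WW_0$ and $\WW_1$ are sums of shifts of $\XX$.
\item[(ii)]
If $(\FF,u)$ is any realization and $h\colon N\to[\XX,\GG]_*$ is $A$-linear,
then there is a map $f\colon\FF\to\GG$ with $fu_n=h_n$ for all $n$.
\end{itemize}
\end{proposition}
\begin{proof}
$(i)$: Take the resolution of Lemma \ref{resolution}, put $\WW_i\equiv\XX\otimes P_i$,
and let $\FF$ be a cone of $\WW_1\to\WW_0$.
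Under (\ref{free}) the map $q$ corresponds to a map $P_0\to[\XX,\FF]_*$ vanishing on $P_1$.
This defines $u$.
For every $H$, flatness of $N$ gives an exact sequence
\[
0\longrightarrow H_*(\WW_1)\longrightarrow H_*(\WW_0)\longrightarrow H_*(\XX)\otimes_A N\longrightarrow 0.
\]
The same holds for $H\circ\Sigma^{1,0}$, so $H_*(\partial)=0$.
Hence $H_*(\FF)$ is the cokernel $H_*(\XX)\otimes_A N$.

$(ii)$: Consider first the realization from $(i)$.
By (\ref{free}), $h$ defines a map $\WW_0\to\GG$ which vanishes on $\WW_1$, and therefore extends over $\FF$.
If $(\FF',u')$ is another realization, we obtain in particular a map $f\colon\FF\to\FF'$ with $fu_n=u'_n$.
It induces an isomorphism on each homology theory $[\KK,-]$.
Hence it is an isomorphism, and $(ii)$ holds for $\FF'$ as well.
\end{proof}

\begin{lemma}
\label{smash}
Suppose $(\FF,u)$ realizes $\XX\otimes_A N$ and $(\FF',u')$ realizes $\XX'\otimes_{A'}N'$.
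Then $\FF\wedge\FF'$, with the maps $u_n\wedge u'_{n'}$, realizes
$(\XX\wedge\XX')\otimes_{A\otimes_\Z A'}(N\otimes_\Z N')$.
\end{lemma}
\begin{proof}
Since $H(\XX\wedge-)$ and $H(-\wedge\FF')$ are homology theories,
\[
(H_*(\XX\wedge\XX')\otimes_{A'}N')\otimes_A N\cong
H_*(\XX\wedge\FF')\otimes_A N\cong
H_*(\FF\wedge\FF').\qedhere
\]
\end{proof}

\section{The algebraic cobordism spectrum}
\label{cobordism}
\subsection{Cells and phantom maps}
The first lemma is due to Dugger and Isaksen \cite[Theorem 6.4]{DI}.

\begin{lemma}
\label{tate}
Each $\TT_d$ is a compact Tate object. Hence $\MGL$ is a Tate object.
\end{lemma}
\begin{proof}
List the standard charts $U_1,U_2,\ldots$ of $\Gr_d$ in lexicographic order.
The points of $U_k\cong\A^{d^2}$ lying in no earlier chart are the matrices in reduced row echelon form.
They form a coordinate subspace $Z_k$, and $\gamma_d$ is trivial on $U_k$.
Filter $\Thom(\gamma_d)$ by its restrictions to the open sets $U_1\cup\cdots\cup U_k$.
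By Zariski excision the successive quotients are the spaces $\Sigma^{2d,d}(U_k/(U_k\smallsetminus Z_k))$,
which are motivic spheres.
\end{proof}

The second lemma is the usual Mittag-Leffler argument, cf.~\cite[\S2]{PPR},
combined with Grothendieck's use of flag bundles.

\begin{lemma}
\label{phantom}
If $\FF$ realizes $\MGL\otimes_{\LL}N$, then $\FF^{p,q}(\MGL)\cong\lim_d\FF^{p,q}(\TT_d)$ for all $p,q$.
In particular, every phantom map from a sum of shifts $\Sigma^{p,q}\MGL$ to $\FF$ is zero.
\end{lemma}
\begin{proof}
By the Milnor sequence it suffices to show that the tower
$\FF^{**}(\TT_d)\cong\MGL^{**}(\TT_d)\otimes_{\LL}N$ consists of surjections.
By (a) this follows if $\MGL^{**}(\Gr_{d+1})\to\MGL^{**}(\Gr_d)$ is onto.
The image contains the $\MGL^{**}$-subalgebra $C$ generated by the Chern classes of $\gamma_d$,
so we show that $C=\MGL^{**}(\Gr_d)$.

Let $\Fl$ be the scheme of complete flags $0=V_0\subset V_1\subset\cdots\subset V_d=\gamma_d$,
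and put $x_i\equiv\cc_1(V_i/V_{i-1})$.
Choosing the $V_i$ successively inside $\caO^{2d}$ presents $\Fl$ as a tower of projective bundles over $S$.
So by (b) the $x_i$ generate the $\MGL^{**}$-algebra $\MGL^{**}(\Fl)$.
Choosing them inside $\gamma_d$ presents $\Fl$ as such a tower over $\Gr_d$.
So the monomials $x_1^{k_1}\cdots x_d^{k_d}$ with $0\leq k_i\leq d-i$ form a basis of $\MGL^{**}(\Fl)$ over $\MGL^{**}(\Gr_d)$.
The same monomials span $\Z[x_1,\ldots,x_d]$ over the symmetric polynomials,
and hence they span $\MGL^{**}(\Fl)$ over $C$.
Expanding $y\in\MGL^{**}(\Gr_d)$ in this way and comparing coefficients of the monomial $1$ gives $y\in C$.
\end{proof}

\subsection{The Landweber-Novikov operation}
Let $\MGL[b]\equiv\MGL\otimes\LL[b]$ be the sum of shifts of $\MGL$ indexed by the monomials in the $b_i$.
By functoriality $\LL[b]$ acts on $\MGL[b]$, and $\eps$ induces the projection $\eps\colon\MGL[b]\to\MGL$
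onto the summand indexed by $1$.
For compact $\KK$ we have $\MGL[b]^*(\KK)=\MGL^*(\KK)[b_1,b_2,\ldots]$, and we give these groups the evident products.

The map in the next proposition is the total Landweber-Novikov operation.
It is an instance of the universal property of $\MGL$ \cite{vezzosi}, \cite{PPR}.
We construct it directly, in the manner familiar from topology \cite{quillen}.

\begin{proposition}
\label{operation}
There is a map $\psi\colon\MGL\to\MGL[b]$ such that $\eps\psi=\id$ and $\psi\circ a=\eta(a)\circ\psi$ for all $a\in\LL$.
\end{proposition}
\begin{proof}
For a vector bundle $V$ on $X$ with Chern roots $x_i$ put
\[
\cc_b(V)\equiv\prod_i(1+b_1x_i+b_2x_i^2+\cdots)\in\MGL[b]^0(X).
\]
The right hand side is a series in the $b_i$ and the Chern classes of $V$, and it is finite since the latter are nilpotent.
We have $\cc_b(V\oplus V')=\cc_b(V)\cc_b(V')$ and $\cc_b(\caO)=1$.
Thus the classes $\cc_b(\gamma_d)\thclass(\gamma_d)\in\MGL[b]^0(\TT_d)$ are compatible.
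By Lemma \ref{phantom} they define a map $\psi$, and $\eps\psi=\id$ because this holds on every $\TT_d$.
If $V$ is a subbundle of a trivial bundle, then some $V\oplus\caO^k$ is a pullback of some $\gamma_d$, and so
\begin{equation}
\label{thom}
\psi(\thclass(V))=\cc_b(V)\thclass(V).
\end{equation}

We claim that $\psi(y\times y')=\psi(y)\times\psi(y')$ for $y\in\MGL^*(\KK)$ and $y'\in\MGL^*(\KK')$
with $\KK$ and $\KK'$ compact.
After shifting, both classes are pulled back from the class $\thclass(\gamma_d)$ on some $\TT_d$.
The claim then follows from (\ref{thom}) for the bundle $\gamma_d\times\gamma_d$ on $\Gr_d\times\Gr_d$.
The case $V=0$ of (\ref{thom}) gives $\psi(1)=1$.

For a line subbundle $\caL$ of a trivial bundle, restricting (\ref{thom}) to the zero section gives
$\psi(\cc_1(\caL))=b(\cc_1(\caL))$.
Apply this to the two tautological line bundles on $\PP^k\times\PP^k$ and to their tensor product.
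Letting $k$ grow, we obtain from (b) and (c) the identity of power series
\[
(\psi\Phi)(b(x),b(y))=b(\Phi(x,y)),
\]
where $\psi\Phi$ results from applying $\psi$ to the coefficients of $\Phi$.
By the definition of $\eta$, this says that $\psi(a)=\eta(a)$ in $\MGL[b]_*$ for all $a\in\LL$.
Hence $\psi(ay)=\eta(a)\psi(y)$ for all $y\in\MGL^*(\KK)$.
In other words $\psi\circ a-\eta(a)\circ\psi$ is phantom, and it vanishes by Lemma \ref{phantom}.
\end{proof}

\section{Landweber exact spectra}
Fix a Landweber exact $\LL$-module $M$ and put $N\equiv\LL[b]\otimes_\eta M$.
Since $\eps\eta=\id$, there is an $\LL$-linear map
\[
r\colon N\longrightarrow M,\qquad g\otimes m\longmapsto\eps(g)m.
\]
By Theorem \ref{landweber} the module $N$ is flat.
Let $(\FF,u)$ be the realization of $\MGL\otimes_{\LL}N$ from Proposition \ref{flat}$(i)$.
It is a Tate object by Lemma \ref{tate}.

For $m\in M$, let $w_m\in[\MGL[b],\FF]_*$ correspond under (\ref{free}) to the map $g\mapsto u_{g\otimes m}$, and put
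\[
s_m\equiv w_m\psi\in[\MGL,\FF]_*.
\]
The relation $g\otimes am=g\eta(a)\otimes m$ gives $w_{am}=w_m\circ\eta(a)$.
Hence $s_{am}=s_m\circ a$ by Proposition \ref{operation}, i.e.~the map $m\mapsto s_m$ is $\LL$-linear.

\begin{proposition}
\label{summand}
There are a direct summand $j\colon\EE\to\FF$ and maps $\iota_m\in[\MGL,\EE]_*$ with $j\iota_m=s_m$
such that $(\EE,\iota)$ realizes $\MGL\otimes_{\LL}M$.
\end{proposition}
\begin{proof}
By Proposition \ref{flat}$(ii)$ there is a map $e\colon\FF\to\FF$ with
\begin{equation}
\label{idempotent}
eu_n=s_{r(n)}\qquad\text{for all }n\in N.
\end{equation}
For a homology theory $H$ consider the maps
\[
H_*(\MGL)\otimes_{\LL}M\xrightarrow{\ \sigma\ }
H_*(\FF)\cong H_*(\MGL)\otimes_{\LL}N\xrightarrow{\ \rho\ }
H_*(\MGL)\otimes_{\LL}M,
\]
where $\sigma(y\otimes m)\equiv s_m(y)$ and $\rho\equiv\id\otimes r$.
By (\ref{idempotent}) we have $H_*(e)=\sigma\rho$.
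For $z=y\otimes g$ in $H_*(\MGL[b])=H_*(\MGL)\otimes_{\LL}\LL[b]$ we have
\[
\rho(w_m(z))=y\otimes\eps(g)m=\eps(z)\otimes m,
\]
and by additivity $\rho(w_m(z))=\eps(z)\otimes m$ for all $z$.
Taking $z=\psi(y)$ shows that $\rho\sigma=\id$.
Hence $\varphi\equiv e^2-e$ induces zero on every homology theory, and in particular it is phantom.

We claim that $\varphi^2=0$; the argument is modeled on the one for composites of phantom maps in topology \cite{CS}.
In the notation of (\ref{triangle}), Lemma \ref{phantom} gives $\varphi q=0$.
So $\varphi=\varphi'\partial$ for some $\varphi'\colon\Sigma^{1,0}\WW_1\to\FF$.
The same lemma gives $\varphi\varphi'=0$, which proves the claim.

Now $e'\equiv e+(1-2e)\varphi$ satisfies $e'^2-e'=\varphi^2(4\varphi-3)=0$.
It still satisfies (\ref{idempotent}), because $\varphi u_n=0$ by Lemma \ref{phantom}.
We may therefore assume that $e$ is idempotent.
Idempotents split in a triangulated category with sums \cite[Proposition 3.2]{BN},
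so $e=j\pi$ for maps $\pi\colon\FF\to\EE$ and $j\colon\EE\to\FF$ with $\pi j=\id$.
Put $\iota_m\equiv\pi s_m$, which is $\LL$-linear in $m$.
As $s_m=eu_{1\otimes m}$, we get $j\iota_m=es_m=s_m$.
Finally, $H_*(j)$ and $\sigma$ are both injective with image that of $H_*(e)=\sigma\rho$.
Hence $y\otimes m\mapsto\iota_m(y)$ is an isomorphism onto $H_*(\EE)$.
\end{proof}

\begin{proposition}
\label{product}
If $M$ is an $\LL$-algebra, there is a map $\mu_\EE\colon\EE\wedge\EE\to\EE$ such that
\begin{equation}
\label{formula}
\mu_\EE\circ(\iota_m\wedge\iota_{m'})=\iota_{mm'}\circ\mu\qquad\text{for all }m,m'\in M.
\end{equation}
\end{proposition}
\begin{proof}
The module $N\otimes_\Z N$ is flat over the countable ring $\LL\otimes_\Z\LL$.
The map $n\otimes n'\mapsto\iota_{r(n)r(n')}\circ\mu$ is linear over this ring,
since $\mu\circ(a\wedge a')=aa'\circ\mu$.
So Lemma \ref{smash} and Proposition \ref{flat}$(ii)$ provide a map $f\colon\FF\wedge\FF\to\EE$ with
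\[
f\circ(u_n\wedge u_{n'})=\iota_{r(n)r(n')}\circ\mu.
\]
On the summand of $\MGL[b]\wedge\MGL[b]$ indexed by monomials $g$ and $g'$,
the map $f\circ(w_m\wedge w_{m'})$ equals $f\circ(u_{g\otimes m}\wedge u_{g'\otimes m'})$.
This is $\iota_{mm'}\circ\mu$ if $g=g'=1$, and zero otherwise.
That is,
\[
f\circ(w_m\wedge w_{m'})=\iota_{mm'}\circ\mu\circ(\eps\wedge\eps).
\]
Precomposing with $\psi\wedge\psi$ gives $f\circ(s_m\wedge s_{m'})=\iota_{mm'}\circ\mu$.
Thus $\mu_\EE\equiv f\circ(j\wedge j)$ satisfies (\ref{formula}).
\end{proof}

\section{Representability and base change}
It remains to specialize the homology theory $H$.

\begin{theorem}
\label{main}
Let $M$ be an Adams graded Landweber exact $\MU_*$-module.
\begin{itemize}
\item[(i)]
There are a Tate object $\EE$ and an isomorphism
\[
\MGL_{**}(-)\otimes_{\MU_*}M\cong\EE_{**}(-)
\]
of bigraded homology theories on $\SH(S)$.
Likewise $\MGL^{**}(-)\otimes_{\MU_*}M\cong\EE^{**}(-)$ on compact spectra.
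\item[(ii)]
If $M$ is a graded $\MU_*$-algebra, then $\EE$ has a quasi-multiplication
for which these isomorphisms preserve products and units.
\end{itemize}
\end{theorem}
\begin{proof}
$(i)$: Take $(\EE,\iota)$ from Proposition \ref{summand}.
It is a Tate object, being a summand of $\FF$.
The homology theories $H=\pi_{p,0}(-\wedge\YY)$, $p\in\Z$, show that
\[
\MGL_{**}(\YY)\otimes_{\LL}M\longrightarrow\EE_{**}(\YY),\qquad y\otimes m\longmapsto\iota_m(y),
\]
is bijective for every spectrum $\YY$.
As it is induced by maps of spectra, it is natural in $\YY$ and commutes with the suspension isomorphisms.
In particular its source is a homology theory.
For cohomology take $H=[\Sigma^{p,0}\KK,-]$.

$(ii)$: Take $\mu_\EE$ from Proposition \ref{product}, with unit $\unit\to\MGL\xrightarrow{\iota_1}\EE$.
Formula (\ref{formula}) gives $\iota_m(y)\times\iota_{m'}(y')=\iota_{mm'}(y\times y')$.
So the isomorphisms in $(i)$ preserve products, and they preserve units by definition.

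By Lemma \ref{smash}, the group $H_*(\EE^{\wedge k})$ is generated by the images of the maps
$\iota_{m_1}\wedge\cdots\wedge\iota_{m_k}$.
If two maps out of $\EE^{\wedge k}$ agree after precomposition with all of these,
then they agree on every homology theory, and so they differ by a phantom map.
This applies to the two sides of the unit, commutativity and associativity axioms for $\mu_\EE$, with $k=1,2,3$.
Indeed, by (\ref{formula}) and the corresponding axioms for $\MGL$ and $M$,
both sides become the composite of the $k$-fold product $\MGL^{\wedge k}\to\MGL$ with $\iota_{m_1\cdots m_k}$.
\end{proof}

\begin{remark}
Although base change is not used in the proof, the construction is compatible with it.
Given an $\LL$-linear map $h\colon M\to[\MGL,\GG]_*$, choose $f\colon\FF\to\GG$ with $fu_n=h_{r(n)}$.
Then $fw_m=h_m\eps$, and so $fj\iota_m=h_m$.
As in Proposition \ref{flat}$(ii)$ it follows that a realization of $\MGL\otimes_{\LL}M$ is unique up to isomorphism.
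For a map of base schemes $g\colon S'\to S$ and a homology theory $H$ on $\SH(S')$,
the functor $H\circ\mathbf{L}g^*$ is a homology theory on $\SH(S)$.
Hence $\mathbf{L}g^*\EE$ is a realization over $S'$, and it is isomorphic to the spectrum constructed there.
\end{remark}

\end{document}
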